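# The first two Betti numbers of moduli spaces of bundles on surfaces: a short proof

Claude

*Autonomous unpublished manuscript*

## 0. Introduction

Let $X$ be a smooth connected complex projective surface with an ample divisor $H$ and a line bundle $I$. Denote by $\mathfrak M(I,d)$ the moduli space of Gieseker stable rank two sheaves with determinant $I$ and $c_2=d$, and by $\mathfrak M(I,d)^0$ its open subset of $\mu$-stable vector bundles. When $d$ is large these spaces are irreducible, generically smooth and of the expected dimension [Do, Zu, GL, OG2]. Their homology in low degrees is expected to be equally uniform.

There are two models for this homology. The first comes from gauge theory. Let $P_d$ be the smooth bundle underlying the points of $\mathfrak M(I,d)^0$, and let $\mathcal B(P_d)^*$ be the space of irreducible connections on it with fixed determinant, modulo gauge transformations of determinant one. Donaldson's theorem identifies $\mathfrak M(I,d)^0$ with the anti-self-dual locus, and so gives homomorphisms
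$$H_i(\mathfrak M(I,d)^0;\mathbb Q)\longrightarrow H_i(\mathcal B(P_d)^*;\mathbb Q). \tag{0.1}$$
The conjecture of Atiyah and Jones [AJ], proved for $S^4$ in [BHMM], suggests that they are bijective for $d\gg i$. Taubes [Ta] proved a version of this in the limit $d\to\infty$.

The second model is the Hilbert scheme of points $X^{[\ell]}$. It is suggested by calculations on special surfaces such as [Yo, GH], and Coskun and Woolf [CW] conjecture that it always has the same stable Betti numbers as the moduli space.

For an arbitrary surface, degrees one and two were settled by Jun Li [Li2]. This paper gives a new proof of his three theorems. Write $b_i=\dim H_i(X;\mathbb Q)$.

**Theorem 0.1.** *There is an integer $N$, depending on $(X,I,H)$, such that (0.1) is an isomorphism for $i\le2$ and $d\ge N$.*

**Theorem 0.2.** *For $d\ge N$, the first and second Betti numbers of $\mathfrak M(I,d)^0$ are $b_1$ and $b_2+\binom{b_1}{2}$.*

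**Theorem 0.3.** *For $d\ge N$, the first and second Betti numbers of $\mathfrak M(I,d)$ are $b_1$ and $b_2+\binom{b_1}{2}+1$.*

The proof has two steps. Let $M_d\subset\mathfrak M(I,d)$ be the open set of $\mu$-stable sheaves. Let $\mathbb P_d$ be the variety of inclusions $E\subset\tilde E$ with $\tilde E\in M_{d-1}$ and $\tilde E/E\cong\mathbb C_y$ for some $y\in X$. Sending such an inclusion to $(y,\tilde E)$ and to $E$ defines maps
$$X\times M_{d-1}\xleftarrow{\ \pi\ }\mathbb P_d\xrightarrow{\ \varphi\ }M_d .$$

**Theorem 0.4.** *For $d\gg0$ and $i\le2$, the map $\varphi^*:H^i(M_d;\mathbb Q)\to H^i(\mathbb P_d;\mathbb Q)$ is injective.*

The geometry behind this is that of Li and O'Grady. A Lefschetz theorem reduces the question to sheaves that are unstable on a fixed curve [Li2], and elementary modifications along the curve move these to the boundary [OG1, OG2]. The difference is that we follow a cohomology class modulo lower weights instead of moving cycles. Its vanishing can then be tested on any complete variety that covers the locus in question, however singular either may be. This removes the study of local irreducibility and of the singularities of the boundary that occupies most of [Li2]. The polarization also stays fixed.

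**Theorem 0.5.** *There are line bundles $L_1,L_2$ with $L_1\otimes L_2=I$ such that, for $d\gg0$ and $\ell=d-L_1\cdot L_2$, the family of sheaves $L_1\oplus(L_2\otimes\mathcal I_Z)$, $Z\in X^{[\ell]}$, induces isomorphisms*
$$H^i(\mathfrak M(I,d);\mathbb Q)\longrightarrow H^i(X^{[\ell]};\mathbb Q),\qquad i\le2 .$$

These sheaves are unstable; Lemma 1.2 explains why classes on the moduli space can still be evaluated on them. By Theorem 0.4 and induction on $d$, cohomology is detected on extensions of $L_2\otimes\mathcal I_Z$ by $L_1$, with $L_1,L_2$ independent of $d$. We then let the extension class tend to zero. Such extensions were used by Gieseker and Li [GL] to prove irreducibility, which is the case $i=0$. Here they replace Taubes' theorem. No result of [Li2] is used.

In §1 we list the results we quote and prove three elementary lemmas. In §2 we treat bundles over a curve. Theorem 0.4 is proved in §3, and the remaining theorems in §4.

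## 1. Preliminaries

Cohomology has rational coefficients, and **the letter $i$ always denotes a degree $\le2$**. Varieties are quasi-projective and may be reducible. Families of sheaves are flat. The letters $E,G$ denote torsion free sheaves of rank two on $X$. We may assume that $H$ is very ample. We write $M_d^0=\mathfrak M(I,d)^0$ and $\partial M_d=M_d\setminus M_d^0$.

Put
$$s(E)=\min\{(c_1(E)-2c_1(F))\cdot H : F\subset E \text{ of rank one}\},$$
so that $E$ is $\mu$-stable exactly when $s(E)>0$. For an inclusion $E'\subset E$ we have
$$s(E')\ge s(E)-c_1(E/E')\cdot H, \tag{1.1}$$
with equality if $E/E'$ has finite length. Call $E$ *obstructed* if the traceless part of $\operatorname{Ext}^2(E,E)$ is nonzero. For $e\ge0$, let $U_d(e)\subset M_d$ be the open set of unobstructed sheaves with $s(E)>e$. It is smooth. Put $U_d=U_d(0)$.

### Topological results

**(T1)** Suppose that a variety $Y$ is locally the zero set of $k$ functions on a smooth variety of dimension at least $n+k$. If $B\subset Y$ is closed, then $H^j(Y,Y\setminus B)=0$ for $j<n-\dim B$. Indeed, by Artin vanishing $\mathbb Q_Y[n]$ lies in perverse degrees $\ge0$ [BBD, §4.1]. For smooth $Y$ we also use the usual sharper fact that removing a closed subset of codimension $\ge2$ does not change $H^i$.

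**(T2)** If $U$ is a smooth connected locally closed subvariety of a projective space and $S$ is a general linear section of $U$, then $H^j(U)\cong H^j(S)$ for $j<\dim S$ [GM, II.1.2].

**(T3)** Let $P$ be smooth and projective of dimension $n$, and let $Y$ be the common zero set of $k$ sections of ample line bundles. Then $H^j(P)\to H^j(Y)$ is injective for $j\le n-k$ and bijective for $j<n-k$. This holds without transversality, because $P\setminus Y$ is a union of $k$ affine open sets, so that $H^j_c(P\setminus Y)=0$ for $j\le n-k$.

**(T4)** For a complete variety $Y$, the weight subspace $W_{j-1}H^j(Y)$ is the kernel of pullback along any surjection onto $Y$ from a smooth complete variety [De, 8.2.5]. Pullback maps are strict for the weight filtration.

**(T5)** If $P\to B$ is proper and its fibres are nonempty projective spaces, of possibly varying dimension, then $H^i(B)\to H^i(P)$ is injective. Its image consists of all classes if $i\le1$, and of the classes vanishing on every fibre if $i=2$. This follows from the Leray spectral sequence.

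### Evaluating classes on families

Fix $e\ge0$. The sheaves with determinant $I$, $c_2=d$ and $s\ge-e$ form a bounded family [HL, 3.3.7]. Choose $m$ so that they are all $m$-regular, and put $p=h^0(E(mH))$. Let $R_d(e)$ be the scheme of quotients $\mathcal O(-mH)^{\oplus p}\to E$, with $E$ such a sheaf, that induce an isomorphism $\mathbb C^p\cong H^0(E(mH))$. Its $\mathrm{PGL}_p$-orbits are the isomorphism classes of sheaves, and its stable part is a principal $\mathrm{PGL}_p$-bundle over $\mathfrak M(I,d)$.

Since $H^1(\mathrm{PGL}_p)=H^2(\mathrm{PGL}_p)=0$, a principal $\mathrm{PGL}_p$-bundle has the same $H^i$ as its base. If $\mathcal E$ is a family of these sheaves over a variety $T$, the bundle of projective frames of $H^0(E_t(mH))$ maps to $R_d(e)$. Hence each $\alpha\in H^i(R_d(e))$ gives a class
$$\alpha(\mathcal E)\in H^i(T),$$
compatibly with base change. In the same way $\alpha$ gives a class on $\mathfrak M(I,d)$, and for a stable family $\alpha(\mathcal E)$ is the pullback of that class.

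For a family $\mathcal E$ and $a\in H_3(X)$ or $H_2(X)$, put
$$\mu(a)=\bigl(c_2(\mathcal E)-\tfrac14c_1(\mathcal E)^2\bigr)/a,\qquad \nu=c_3(\mathcal E)/[X].$$
In rank two these do not change when $\mathcal E$ is tensored with a line bundle from the base. So they are the values on $\mathcal E$ of classes on $R_d(e)$, which we denote by the same letters. Put
$$A^0=\mathbb Q,\qquad A^1=H_3(X),\qquad A^2=\Lambda^2H_3(X)\oplus H_2(X).$$
Using cup products, $\mu$ maps $A^i$ to the $i$-th cohomology of the base.

### Results on moduli spaces

**(M1)** For $d\gg0$, the projective moduli space $\overline{\mathfrak M}(I,d)$ of semistable sheaves is irreducible of dimension $n_d=4d-I^2-3\chi(\mathcal O_X)$. There is a constant $\lambda$ with $3<\lambda<4$ such that, for $d\gg0$, the obstructed stable sheaves form a set of dimension at most $\lambda d$. See [GL, OG2], [OG3, Theorems 0.1 and 1.1] or [HL, §§9.3–9.4].

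**(M2)** The length $j$ quotients of a rank two vector bundle on $X$ form a scheme of dimension $3j$ [Li1, Appendix], [HL, §6.A].

**(M3)** There is a morphism $\gamma$ from $\overline{\mathfrak M}(I,d)$ to a projective space with two properties. On $M_d$, the class $\gamma^*c_1(\mathcal O(1))$ is a positive multiple of $\mu(H)$. Two $\mu$-stable sheaves with the same image have isomorphic double duals. See [Li1], [LP], [HL, §8.2].

**(M4)** For $\ell\ge2$, the Hilbert–Chow map identifies $H^i(\operatorname{Sym}^\ell X)$ with $H^i(X^{[\ell]})$ if $i\le1$, and with a hyperplane in it if $i=2$ [Gö]. By the Künneth formula, the classes $[\mathcal Z]/a$, where $\mathcal Z$ is the universal subscheme, identify $A^i$ with this subspace.

**(M5)** The ring $H^*(\mathcal B(P_d)^*)$ is freely generated by the classes $-\frac14p_1/a$, for $a$ in a basis of $H_0(X)\oplus\dots\oplus H_3(X)$, where $p_1$ belongs to the universal $SO(3)$-bundle. This is Thom's theorem on mapping spaces, since $BSO(3)$ is rationally a $K(\mathbb Q,4)$; see [AB, §2], [DK, §5.1]. As $-p_1=4c_2-c_1^2$, the generators of degrees one and two restrict to the classes $\mu(a)$ on $M_d^0$.

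We also use Bogomolov's inequality $4c_2\ge c_1^2$ for $\mu$-stable sheaves.

### Three lemmas

**Lemma 1.1.** *For fixed $e$, the sheaves with determinant $I$, $c_2=d$ and $|s(E)|\le e$ depend on at most $3d+O(1)$ parameters.*

*Proof.* Such a sheaf is an extension $0\to F_1\to E\to F_2\to0$ of torsion free sheaves of rank one, where $\xi=c_1(F_1)-c_1(F_2)$ satisfies $|\xi\cdot H|\le e$. The colengths of $F_1$ and $F_2$ in their double duals add up to $k=d+(\xi^2-I^2)/4\ge0$. By the Hodge index theorem, only finitely many $\xi$ occur for each $d$.

The spaces $\operatorname{Hom}(F_2,F_1)$ and $\operatorname{Ext}^2(F_2,F_1)^\vee$ embed in spaces of sections of line bundles of bounded degree, so their dimensions are bounded. Riemann–Roch then gives
$$\dim\operatorname{Ext}^1(F_2,F_1)=k-\tfrac12\xi\cdot(\xi-K_X)+O(1).$$
The pair $(F_1,F_2)$ depends on $2k+O(1)$ parameters, so the total is $3d+\frac14\xi^2+\frac12\xi\cdot K_X+O(1)$. By the Hodge index theorem again, $\frac14\xi^2+\frac12\xi\cdot K_X$ is bounded above when $|\xi\cdot H|\le e$. ∎

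**Lemma 1.2.** *For fixed $e\ge0$ and $d\gg0$, the maps*
$$H^i(R_d(e))\to H^i(\mathfrak M(I,d))\to H^i(M_d)\to H^i(U_d(e)),\qquad H^i(M_d^0)\to H^i(M_d^0\cap U_d(e))$$
*are isomorphisms.*

*Proof.* At a quotient $E$ with kernel $K$, the Quot scheme is cut out by $\dim\operatorname{Ext}^1(K,E)$ equations in a smooth variety of dimension $\dim\operatorname{Hom}(K,E)$ [HL, §§2.2, 2.A]. Fixing the determinant adds $h^1(\mathcal O_X)$ equations. Since $\operatorname{Ext}^2(K,E)=0$, the hypothesis of (T1) holds for $R_d(e)$ with
$$n=\chi(K,E)-h^1(\mathcal O_X)=p^2-\chi(E,E)-h^1(\mathcal O_X)=p^2+4d+O(1).$$
Let $B$ be the closed set of points not lying over $U_d(e)$. By (M1) and Lemma 1.1, $\dim B\le p^2+\lambda d$. So for $d\gg0$, removing $B$ from any open subset of $R_d(e)$ does not change $H^i$. Apply this to $R_d(e)$ and to the preimages of $\mathfrak M(I,d)$, $M_d$ and $M_d^0$. ∎

Over any family $\tilde{\mathcal E}$, the variety $\mathbb P_d$ is the projectivization $\mathbb P(\tilde{\mathcal E})$ of one-dimensional quotients. Thus $\pi$ is projective, and its fibres are the spaces $\mathbb P(\tilde E\otimes\mathbb C_y)$, which have positive dimension. A *line* will mean a line in such a projective space, together with its family of kernels $E\subset\tilde E$.

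**Lemma 1.3.**

1. *The map $\varphi$ is proper with image $\partial M_d$. This holds for every determinant and every $d$.*
2. *If $M_{d-1}$ is connected, a class in $H^2(\mathbb P_d)$ has the same degree on all lines.*
3. *The class $\nu$ has degree $-2$ on every line, even if $\tilde E$ is unstable.*

*Proof.* (1) The image is clear from (1.1). For properness, let $\mathcal E$ be a family of $\mu$-stable sheaves over a discrete valuation ring, with an enlargement of colength one of its generic fibre. Let $\tilde{\mathcal E}\subset\mathcal E^{\vee\vee}$ be the largest subsheaf whose generic fibre is this enlargement. Then $\mathcal E^{\vee\vee}/\tilde{\mathcal E}$ is flat. So the special fibre $\tilde E_0$ embeds in that of the reflexive sheaf $\mathcal E^{\vee\vee}$, and is torsion free. The map $E_0\to\tilde E_0$ is generically bijective, hence injective. Therefore $\tilde{\mathcal E}/\mathcal E$ is flat of length one, and $\tilde E_0$ is $\mu$-stable by (1.1). This verifies the valuative criterion.

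(2) Locally on the base, $c_1(\mathcal O(1))$ generates every stalk of $R^2\pi_*\mathbb Q$. So the degree is locally constant.

(3) On $X\times\mathbb P^1$ the family is the kernel of $\tilde E\to\mathcal O_{\{y\}\times\mathbb P^1}(1)$. If $h$ is the point class of $\mathbb P^1$, the target has Chern character $[y](1+h)$. Hence $c(\mathcal E)=c(\tilde E)\,(1+[y]-2[y]h)$, and $c_3(\mathcal E)=-2[y]h$. ∎

## 2. Vector bundles over curves

Let $C$ be a smooth connected projective curve of genus $g\ge2$, and let $x\in C$.

**Lemma 2.1.** *For each integer $b$ there are line bundles $\eta_1,\dots,\eta_r$ of degree $g-1-b$ such that every semistable rank two bundle $V$ of degree $2b$ has $H^0(V\otimes\eta_j)=0$ for some $j$.*

*Proof.* By Raynaud's theorem [Ra], each such $V$ has $H^0(V\otimes\eta)=0$ for a general $\eta$ of degree $g-1-b$. This condition is open in $V$, and the semistable bundles are parametrized by a scheme of finite type. So finitely many $\eta$ suffice. ∎

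**Proposition 2.2.** *Let $V$ be any rank two bundle on $C$. Let $Q$ be the Quot scheme of invertible subsheaves $L\subset V$ of degree $\delta$, and let $Q_x$ be the closed subset where $L\subset V(-x)$. If*
$$v:=\deg V-2\delta+1-g\ge5,$$
*then $H^i_c(Q\setminus Q_x)=0$.*

*Proof.* Let $\mathcal L$ be the Poincaré bundle on $C\times J$, where $J=\operatorname{Pic}^\delta(C)$, normalized to be trivial on $\{x\}\times J$. For a line bundle $F$ of large degree, the dual of the Picard bundle $p_{J*}(F\otimes\mathcal L^{-1})$ is ample [FL]. Indeed, its projectivization is a symmetric power of $C$, and $\mathcal O(1)$ corresponds to the ample divisor of cycles containing $x$.

Let $D=x_1+\dots+x_k$ be a sum of distinct points other than $x$, with $k$ large. Then $V(D)$ is an extension of two line bundles of large degree. An extension of ample bundles is ample, so $p_{J*}(V(D)\otimes\mathcal L^{-1})$ also has ample dual. Let $P$ be its bundle of one-dimensional subspaces. It parametrizes the invertible subsheaves of $V(D)$ of degree $\delta$. It is smooth and projective of dimension $v+2k$, and $\mathcal O_P(1)$ is ample.

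The vanishing of $L\to V(D)$ at a point $y\in C$ is given by two sections of $\mathcal O_P(1)\otimes\mathcal L_y^{-1}$. This line bundle is numerically equivalent to $\mathcal O_P(1)$, hence ample. So $Q$ is the zero set in $P$ of $2k$ sections of ample line bundles, and $Q_x$ is the zero set of $2k+2$. By (T3), $H^j(P)\cong H^j(Q)\cong H^j(Q_x)$ for $j<v-2$, and in particular for $j\le2$. The exact sequence of the pair $(Q,Q_x)$ finishes the proof. ∎

## 3. Deformation to the boundary

In this section we prove Theorem 0.4. Fix a smooth curve $C$ of genus $g\ge2$ in an even multiple of $|H|$, with
$$C^2-K_X\cdot C\ge10. \tag{3.1}$$
Fix $x\in C$, put $2b=I\cdot C$, and take $\eta_1,\dots,\eta_r$ as in Lemma 2.1. None of these choices depends on $d$.

Let $\alpha\in H^i(M_d)$ satisfy $\varphi^*\alpha=0$. Call a complete variety $Y$ with a morphism to $M_d$ *negligible* if the pullback of $\alpha$ lies in $W_{i-1}H^i(Y)$.

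**Lemma 3.1.**

1. *$Y$ is negligible if and only if its image in $M_d$ is. Closed subsets and finite unions of negligible subsets are negligible.*
2. *If $Y'\subset Y$ is closed and negligible, and $H^i(Y)\to H^i(Y')$ is injective, then $Y$ is negligible.*
3. *If $Y$ is smooth and negligible, then $\alpha$ vanishes on $Y$.*
4. *Every complete subset of $\partial M_d$ is negligible.*

*Proof.* The first three statements follow from (T4). For the last, if $Y\subset\partial M_d$ is complete, then $\varphi^{-1}(Y)$ is complete and maps onto $Y$ by Lemma 1.3(1), and $\alpha$ vanishes on it. ∎

Let $M'_c$ be the moduli space of $\mu$-stable sheaves with determinant $I(-C)$ and $c_2=c$. Let $G\in M'_c$. We call a sheaf $E$ with determinant $I$ and $c_2=d$ a *modification* of $G$ if there are inclusions
$$E(-C)\subset G\subset E$$
whose composite is multiplication by the equation of $C$.

Degrees of coherent sheaves on $C$ are defined by Riemann–Roch. If $F$ is an $\mathcal O_C$-module of rank one, the kernel of a surjection $G\to F$ has second Chern class $c_2(G)-c_1(G)\cdot C+\deg F$. It follows that the modifications of $G$ are exactly the sheaves
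$$E=\ker(G\to F)\otimes\mathcal O(C),\qquad \deg F=d-c. \tag{3.2}$$
If $s(G)>C\cdot H$, they are all $\mu$-stable by (1.1).

We shall use the standard fact that a complete subset of a moduli space of stable sheaves is the image of a projective variety carrying a family. One can take the projective bundle with fibres $\mathbb PH^0(G(mH))$ for $m\gg0$.

**Proposition 3.2.** *Let $c\le d-b$, and let $\Sigma\subset M'_c$ be a complete subset on which $s>C\cdot H$. Then the set $\langle\Sigma\rangle\subset M_d$ of all modifications of members of $\Sigma$ is complete and negligible.*

*Proof.* We use induction on $c$. For $c\ll0$ the space $M'_c$ is empty, by Bogomolov's inequality.

Choose a family $(G_t)$ over a projective variety $T$ mapping onto $\Sigma$. Let $Y\to T$ be the relative Quot scheme of quotients of $G_t|_C$ of rank one and degree $d-c$. It is projective, and (3.2) maps it onto $\langle\Sigma\rangle$. Let $Y_1\subset Y$ be the closed set where $E$ is not locally free at $x$. Let $Y_2\subset Y$ be the closed set where $G_t$ is not locally free.

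Suppose that $G_t$ is locally free. The fibre of $Y$ over $t$ is then the scheme $Q$ of Proposition 2.2, with $V=G_t|_C$, $\deg V=2b-C^2$ and $\delta=\deg V-(d-c)$. It meets $Y_1$ in $Q_x$, because $E$ is locally free at $x$ exactly when $F$ has no torsion there. By adjunction and (3.1),
$$v=2(d-b-c)+\tfrac12(C^2-K_X\cdot C)\ge5 .$$
So every fibre of $Y\setminus(Y_1\cup Y_2)\to T$ has vanishing $H^j_c$ for $j\le2$. By the Leray spectral sequence with compact supports, the total space does too. Hence $H^i(Y)\to H^i(Y_1\cup Y_2)$ is injective, and it suffices to show that $Y_1\cup Y_2$ is negligible.

Let $\tilde\Sigma\subset M'_{c-1}$ be the set of all enlargements of colength one of members of $\Sigma$. It is complete by Lemma 1.3(1), and $s>C\cdot H$ on it. By induction, $\langle\tilde\Sigma\rangle$ is negligible.

Consider a point of $Y_2$ at which $E$ is locally free. There $G_t\subsetneq G_t^{\vee\vee}\subset E$. Choose $\tilde G$ between $G_t$ and $G_t^{\vee\vee}$ with $\tilde G/G_t$ of length one. Then $E(-C)\subset\tilde G\subset E$, so $E\in\langle\tilde\Sigma\rangle$. Thus the image of $Y_1\cup Y_2$ lies in $\partial M_d\cup\langle\tilde\Sigma\rangle$, and it is negligible by Lemma 3.1. ∎

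*Proof of Theorem 0.4.* Put $e=2C\cdot H$. Fix a projective embedding of $\overline{\mathfrak M}(I,d)$, and let $S$ be a general linear section of dimension $r+2$. For $d\gg0$ it has the following properties.

(a) *$S$ is a smooth projective subvariety of $U_d(e)$, and $H^i(M_d)\cong H^i(S)$.* By (M1) and Lemma 1.1, the complement of $U_d(e)$ has dimension at most $\lambda d$, so $S$ misses it. Now apply Bertini's theorem, (T2) and Lemma 1.2.

(b) *The map $\gamma$ is injective on $S$.* By (M2), (M3) and Bogomolov's inequality, the fibres of $\gamma$ in $M_d$ have dimension at most $3d+O(1)$. So the pairs of distinct points of $M_d$ with the same image form a set of dimension at most $n_d+3d+O(1)$. Containing a given pair imposes $2(n_d-r-2)$ conditions on the linear subspace, and this number is larger.

Since $\chi(E|_C\otimes\eta_j)=0$, the inverse determinant of the cohomology of $E|_C\otimes\eta_j$ defines a line bundle on $M_d$. It has a section $\theta_j$ that vanishes exactly where $H^0(E|_C\otimes\eta_j)\ne0$. By Grothendieck–Riemann–Roch its first Chern class is $\mu(C)$; see [HL, §8.1] or [OG3, (1.12)]. By (b) and (M3), it is ample on $S$. Let $W\subset S$ be the common zero set of $\theta_1,\dots,\theta_r$. By (T3), $H^i(S)\to H^i(W)$ is injective.

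Let $\Sigma$ be the set of kernels of surjections from members of $S$ onto $\mathcal O_C$-modules of rank one and degree $b$. It is the image of a relative Quot scheme, hence a complete subset of $M'_{d-b}$, and $s>C\cdot H$ on it by (1.1).

If $E\in W$ is locally free, then $E|_C$ is not semistable, by Lemma 2.1. So $E|_C$ has an invertible subsheaf of degree $b$. The preimage $G\subset E$ of this subsheaf belongs to $\Sigma$, and $E$ is a modification of $G$. Therefore
$$W\subset\partial M_d\cup\langle\Sigma\rangle .$$
By Proposition 3.2 and Lemma 3.1, $W$ is negligible, and hence so is $S$. As $S$ is smooth, $\alpha|_S=0$. By (a), $\alpha=0$. ∎

## 4. Proof of the main theorems

For an integer $m$, put $L_1=\mathcal O(-mH)$ and $L_2=I(mH)$. A *Serre family* over a variety $T$ is a family $\mathcal E$ of $\mu$-stable sheaves with an exact sequence
$$0\longrightarrow L_1\xrightarrow{\ \sigma\ }\mathcal E\longrightarrow L_2\otimes\mathcal I_{\mathcal Z}\longrightarrow0 \tag{4.1}$$
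on $X\times T$. Here $L_1$ and $L_2$ are pulled back from $X$, and $\mathcal Z$ is a flat family of finite subschemes.

**Proposition 4.1.** *There are integers $d_0$ and $m$ such that, for every $d\ge d_0$, some Serre family with $c_2=d$ induces injections $H^i(M_d)\to H^i(T)$.*

*Proof.* Choose $d_0$ so that (M1), Theorem 0.4 and the case $e=0$ of Lemma 1.2 hold for all $d\ge d_0$. We use induction on $d$.

*The case $d=d_0$.* Form $R_{d_0}(0)$ with $m$ so large that every $E((m-1)H)$ is globally generated, $(L_2-L_1)\cdot H>0$ and $d_0-L_1\cdot L_2\ge1$. Let $R^\circ\subset R_{d_0}(0)$ be the preimage of $U_{d_0}$. It is smooth, and $H^i(M_{d_0})\cong H^i(R^\circ)$.

On $X\times R^\circ\times\mathbb P^{p-1}$, let $\mathcal E$ be the universal quotient tensored with $\mathcal O_{\mathbb P^{p-1}}(1)$. It has a tautological map $\sigma:L_1\to\mathcal E$. Its determinant is $I\boxtimes\Lambda$, where $\Lambda$ has degree two on $\mathbb P^{p-1}$. Let $T_0$ be the complement of the zero section in $\Lambda$. Over $T_0$ the determinant of $\mathcal E$ is the pullback of $I$. The map $T_0\to R^\circ$ is a bundle with fibre $(\mathbb C^p\setminus0)/\pm1$, which has the rational cohomology of $S^{2p-1}$. Since $p\ge2$, we get $H^i(R^\circ)\cong H^i(T_0)$.

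Let $T\subset T_0$ be the open set where the cokernel of $\sigma$ is torsion free, that is, where the corresponding section of $E^{\vee\vee}(mH)$ has finitely many zeros. Over $T$ this cokernel is a flat family of rank one sheaves with determinant $L_2$, so we have a Serre family.

It remains to check that $T_0\setminus T$ has codimension at least two. Fix $E$, and choose curves $C_1,C_2\in|H|$ that avoid the singular points of $E$ and meet in a finite set. A section vanishing along a curve has either a zero in $C_1\cap C_2$, or two distinct zeros $y_1\in C_1$ and $y_2\in C_2$. The sections of $E(mH)$ generate its fibres at any two distinct points simultaneously. So each alternative has codimension at least two.

*From $d-1$ to $d$.* Suppose that (4.1) has the required property for $d-1$. Let $T'=\mathbb P(L_2\otimes\mathcal I_{\mathcal Z})$ be the variety of triples consisting of $y\in X$, $t\in T$ and a surjection $L_2\otimes\mathcal I_{Z_t}\to\mathbb C_y$ up to scalars. The kernels of the composites $E_t\to\mathbb C_y$ form a Serre family over $T'$, with $c_2=d$ and the same $L_1,L_2$. We have a commutative diagram
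$$\begin{array}{ccccc}
T'&\longrightarrow&\mathbb P_d&\xrightarrow{\ \varphi\ }&M_d\\
\downarrow&&\ \downarrow{\scriptstyle\pi}\\
X\times T&\longrightarrow&X\times M_{d-1}.
\end{array}$$
The fibres of the left vertical map are nonempty projective spaces, embedded linearly in the fibres of $\pi$. Those with $y\in Z_t$ have positive dimension.

Let $\alpha\in H^i(M_d)$ vanish on $T'$. If $i=2$, then $\varphi^*\alpha$ has degree zero on one line, hence on all lines by Lemma 1.3(2). So in every case $\varphi^*\alpha=\pi^*\beta$ for some $\beta\in H^i(X\times M_{d-1})$, by (T5). The class $\beta$ vanishes on $T'$, hence on $X\times T$ by (T5). The induction hypothesis and the Künneth formula give $\beta=0$. Theorem 0.4 now gives $\alpha=0$. ∎

*Proof of Theorems 0.5 and 0.3.* Take $m$ as above and put $e=(L_2-L_1)\cdot H$. This number is independent of $d$, so Lemma 1.2 applies to it for $d\gg0$. The sheaves $L_1\oplus(L_2\otimes\mathcal I_Z)$ have $s=-e$. Evaluating classes on their family defines
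$$\rho:H^i(\mathfrak M(I,d))\cong H^i(M_d)\cong H^i(R_d(e))\longrightarrow H^i(X^{[\ell]}).$$

Take the Serre family of Proposition 4.1, and let $f:T\to X^{[\ell]}$ classify $\mathcal Z$. Let $z$ be the coordinate on $\mathbb A^1$. The cokernel of
$$(z,\sigma):L_1\longrightarrow L_1\oplus\mathcal E$$
is a family over $T\times\mathbb A^1$, all of whose members have $s\ge-e$. At $z=1$ it is $\mathcal E$, and at $z=0$ it is $L_1\oplus(L_2\otimes\mathcal I_{\mathcal Z})$. By homotopy invariance,
$$\alpha(\mathcal E)=f^*\rho(\alpha).$$
So Proposition 4.1 shows that $\rho$ is injective.

On the split family, $c_2-\frac14c_1^2$ is the sum of $[\mathcal Z]$ and a class pulled back from $X$. Hence $\rho(\mu(a))=[\mathcal Z]/a$. By (M4), $\rho\circ\mu$ identifies $A^i$ with $H^i(\operatorname{Sym}^\ell X)\subset H^i(X^{[\ell]})$.

Now take a reduced subscheme $Z$ of length $\ell-1$ and a point $y\in Z$. The kernels of the surjections $\mathcal I_Z\to\mathbb C_y$ form a curve in $X^{[\ell]}$ that is contracted in $\operatorname{Sym}^\ell X$. The split family along this curve is a line, so $\rho(\nu)$ has degree $-2$ on it by Lemma 1.3(3). Thus $\rho(\nu)$ is not in the hyperplane of (M4), and $\rho$ is surjective. We conclude that, through $\mu$,
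$$H^1(\mathfrak M(I,d))=A^1,\qquad H^2(\mathfrak M(I,d))=A^2\oplus\mathbb Q\nu. \tag{4.2}$$
Since $\dim A^1=b_1$ and $\dim A^2=b_2+\binom{b_1}{2}$, both theorems follow. ∎

It remains to remove the boundary.

**Proposition 4.2.** *For $d\gg0$, the restriction $H^i(M_d)\to H^i(M_d^0)$ is surjective. Its kernel is zero for $i\le1$ and is $\mathbb Q\nu$ for $i=2$.*

*Proof.* Put $U_d^0=U_d\cap M_d^0$. Let $D\subset\partial M_d$ consist of the sheaves with $E^{\vee\vee}\in U^0_{d-1}$, and let $B=\partial M_d\setminus D$. The set $B$ is closed, since it is the image under $\varphi$ of $\pi^{-1}(X\times(M_{d-1}\setminus U_{d-1}^0))$. The sheaves in $D$ are unobstructed, by Serre duality and the inclusion $\operatorname{Hom}(E,E\otimes K_X)\subset\operatorname{Hom}(E^{\vee\vee},E^{\vee\vee}\otimes K_X)$.

We claim that $\dim B\le n_d-2$. By (M2), the sheaves of colength $j$ in their double duals form a set of dimension at most $\dim M^0_{d-j}+3j$. This is $n_d-j$ if $d-j\ge d_0$, and at most $3d+O(1)$ otherwise, by Bogomolov's inequality. The sheaves with $j=1$ and obstructed double dual form a set of dimension at most $\lambda d+O(1)$. This proves the claim.

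Put $U'=U_d\setminus B=U_d^0\sqcup D$. By the claim and Lemma 1.2, it suffices to prove the proposition for the restriction $H^i(U')\to H^i(U_d^0)$.

The map $\varphi$ is a proper bijection onto $D$ from a $\mathbb P^1$-bundle over the smooth connected variety $X\times U^0_{d-1}$. So $D$ is a connected oriented topological manifold, closed and of real codimension two in the manifold $U'$. Duality gives the Gysin sequence
$$H^{i-2}(D)\to H^i(U')\to H^i(U_d^0)\to H^{i-1}(D)\to H^{i+1}(U').$$
The kernel of the restriction is therefore zero for $i\le1$, and is spanned by $[D]$ for $i=2$.

The class $\nu$ vanishes on $U_d^0$, because a rank two vector bundle has $c_3=0$. It has degree $-2$ on lines. So $[D]$ is a nonzero multiple of $\nu$, and has some degree $k\ne0$ on lines.

For $j\le1$, every class in $H^j(D)$ has the form $\pi^*\beta$. Apply the Gysin map to it, restrict to $D$, and integrate over the fibres of $\pi$. The result is
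$$\pi_*\bigl(\pi^*\beta\cup[D]|_D\bigr)=k\beta.$$
So the last arrow of the sequence is injective, and the restriction is surjective. ∎

*Proof of Theorems 0.1 and 0.2.* By (4.2), Lemma 1.2 and Proposition 4.2, the map $\mu:A^i\to H^i(\mathfrak M(I,d)^0)$ is bijective for $d\gg0$. This proves Theorem 0.2. By (M5), this map is the composite
$$A^i\xrightarrow{\ \cong\ }H^i(\mathcal B(P_d)^*)\longrightarrow H^i(\mathfrak M(I,d)^0).$$
So the second arrow is bijective, and therefore so is its transpose (0.1). ∎
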